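\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\backslash}
\newcommand{\tG}{\widetilde G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\numberwithin{equation}{subsection}

\title{Unitary Ramanujan Complexes by Counting Fixed Points}
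\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Dalal, M\'inguez and Zou that super-definite unitary groups over number fields produce Ramanujan complexes. The original proof rests on the endoscopic classification for inner forms of unitary groups. We replace the classification by the Lefschetz fixed point formula and an explicit change of variables between Hermitian and sesquilinear forms. The only deep results that remain concern $\GL_N$ and its inner forms. The argument covers every rank and every finite place. We also give a short derivation of the polynomial-time construction in rank~$5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}
Let $\mc B$ be the Bruhat--Tits building of a reductive group $G_v$ over a local field. A finite quotient $\Gamma\bs\mc B$ is a \emph{Ramanujan complex} if every Iwahori-spherical irreducible representation in $L^2(\Gamma\bs G_v)$ is tempered or one-dimensional. The graphs of Lubotzky--Phillips--Sarnak \cite{LPS88} and the complexes of Lubotzky--Samuels--Vishne \cite{LSV05} owe this property to the Ramanujan conjecture for a general linear group, which the Jacquet--Langlands correspondence carries to a division algebra.

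Dalal, M\'inguez and Zou \cite{DMZ26} recently obtained Ramanujan complexes with new local structures from unitary groups over number fields, extending work in rank $3$ such as \cite{BC11}. To pass from $\GL_N$ to a unitary group they invoke the endoscopic classification \cite{Mok15,KMSW14}: global Arthur parameters, their local packets, and the local Langlands correspondence for unitary groups. Their deduction is brief, but the theory behind it is very long and includes the stabilization of the twisted trace formula.

\subsection{Our Contribution}
We replace that theory by a count of fixed points, carried out in full in Section~\ref{sec:comparison}.

Let $E/F$ be a CM extension and $G$ an inner form of the unitary group in $N$ variables for $E/F$. A finite place $v_a$ is \emph{anisotropic} if $G_{v_a}$ is compact modulo its center. Following \cite{DMZ26}, we call $G$ \emph{super-definite} if it has such a place and $G_\infty$ is compact. The following is their main theorem.

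\begin{thm}[{\cite[Theorem 3.3.1]{DMZ26}}]\label{thm:main}
Let $G$ be super-definite, $v_0$ a finite place, $K^{\infty,v_0}\subseteq G^{\infty,v_0}$ a compact open subgroup, and $\Gamma=G(F)\cap K^{\infty,v_0}$. Suppose that
\begin{enumerate}
\item $N$ is prime, or
\item at some anisotropic place $v_a$, the factor $K_{v_a}$ of $K^{\infty,v_0}$ is normal in $G_{v_a}$ with abelian quotient.
\end{enumerate}
Then every irreducible subrepresentation of $\mc C^\infty(\Gamma\bs G_{v_0})$ is tempered or one-dimensional. In particular, $X_G(K^{\infty,v_0})=\Gamma\bs\mc B(G_{v_0})$ is a Ramanujan complex.
\end{thm}

Here is the idea. After an easy reduction, $G$ is the fixed group of an involution $\theta$ of $D^\times$, where $D$ is a division algebra over $E$. Temperedness at $v_0$ is a bound on the eigenvalues of certain Hecke operators $T$, and so it follows from a bound on the traces of $T^{2n}$. Such a trace counts Hermitian forms $h$ equipped with an isometry $\gamma$ and a level structure. For a suitable polynomial $r$, the substitution
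\[
\delta=h\,r(\gamma)
\]
turns $(h,\gamma)$ into a sesquilinear form $\delta$. These forms describe the fixed points of a $\theta$-twisted Hecke correspondence on the compact locally symmetric space of $D^\times$. Up to an explicit power of $2$, our trace is therefore a Lefschetz number, and the Ramanujan bound for $\GL_N$ estimates it.

We use three theorems on general linear groups, stated in \S\ref{ssec:cohomology}: the Jacquet--Langlands correspondence, the description of the residual spectrum, and the same Ramanujan bound as \cite{DMZ26}. They are the counterparts of the inputs to \cite{LSV05}. Everything else we quote is classical. No parameters, packets, transfer factors or orbital integrals appear.

\subsubsection{Earlier work}
The comparison of $G$ with the twisted group $D^\times$ is due to Clozel \cite{Clo91,Clo93} and Clozel--Labesse \cite{CL99}, and it exploits the absence of endoscopy found by Kottwitz \cite{Kot92}. These papers are the closest to ours. Theorem~\ref{thm:comparison} is a special case, in topological form, of the kind of identity that they obtain by stabilization; see also \cite{Lab11}. Several ingredients have their own history. Proposition~\ref{prop:lifts}(2) is a form of Kottwitz's base change lemma for unit elements \cite{Kot86}. The test functions at $v_0$ are modeled on Labesse's elementary functions \cite{Lab90}, and Lemma~\ref{lem:contract} is the contraction argument behind the theorem of Deligne and Casselman \cite{Cas77}. Computing Lefschetz numbers of Galois involutions from fixed points goes back to Rohlfs \cite{Roh78}, and the reduction of sesquilinear forms to Hermitian ones is classical \cite{Rie74}. What we add is a direct bijective proof of the identity, and the observation that a growth estimate then gives temperedness at $v_0$ with no need to identify the local representation.

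\subsubsection{Explicitness}
In Section~\ref{sec:explicit} we deduce the algorithmic statement \cite[Theorem 1.2.1]{DMZ26} without maximal orders or a class number computation. We do not recover the Cayley-type description, the golden gates, or the informal claim of practicality in that paper.

\subsubsection{Conditionality}
The proof in \cite{DMZ26} was stated conditionally on the twisted weighted fundamental lemma and on an unpublished sequel to \cite{KMSW14}. A proof of the former has since appeared as a preprint \cite{HD26}. Our argument needs neither.

\subsection{Notation}
Put $d=[F:\Q]$ and $\A=\A_F$. Every $G$ as above comes from a central simple $E$-algebra $D$ of degree $N$ with an involution $*$ inducing conjugation on $E$. Namely, let $\tG$ be $D^\times$ viewed as an $F$-group, and set
\[
\theta(g)=(g^*)^{-1},\qquad G=\tG^{\theta},\qquad \mc N\delta=\theta(\delta)\delta .
\]
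Note that $\mc N(g^*\delta g)=g^{-1}(\mc N\delta)g$. We fix an order $\mc O_D$ of $D$.

A subscript $v$ denotes completion at a place of $F$, so $E_v=E\otimes_FF_v$. A superscript lists places omitted from an adelic group. Characteristic polynomials are reduced ones. For a Laurent polynomial $\ell=\sum \ell_it^i$ we put $\bar\ell=\sum\bar\ell_it^{-i}$, so that $\ell(c)^*=\bar\ell(c)$ for $c$ in $G$.

We write $\mc A=\mc A_G$ for the space of locally constant functions on $G(F)\bs G^\infty$. It is admissible and unitary when $G_\infty$ is compact. For a compact open set $X$, we write $[X]$ for the operator $\int_Xx\,dx$, where the level subgroup in use has volume~$1$.

\section{Background Material}

\subsection{Hecke Operators and Temperedness}\label{ssec:hecke}
Fix a finite place $v$, a uniformizer $\varpi$ of $F_v$, and a cocharacter $\lambda$ of $G$ over $F_v$. Then
\[
a:=\lambda(\varpi)=\sum_i\varpi^ie_i
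\]
for orthogonal idempotents $e_i\in D_v$ with $e_i^*=e_{-i}$. Take an $\mc O_{F_v}$-order of $D_v$ containing the $e_i$, and let $\Lambda$ be its intersection with its image under $*$. Let $\Lambda^+,\Lambda^0,\Lambda^-$ be the sums of the $e_i\Lambda e_j$ with $i>j$, $i=j$, $i<j$ respectively. Each is $*$-stable. For $k\geq1$ put
\[
J(k)=1+\varpi^k\Lambda,\qquad K(k)=J(k)\cap G_v,
\]
and define $J(k)^\bullet$ and $K(k)^\bullet$ from $\Lambda^\bullet$ in the same way. Elements of $J(k)$ factor uniquely according to $J(k)^0J(k)^+J(k)^-$, in any order. Taking $\theta$-fixed points gives the same factorization of $K(k)$.

Let $V\subseteq G_v$ be the unipotent group contracted by $a$, and put $Q=|\det(\mathrm{Ad}\,a\mid\mathrm{Lie}\,V)|^{-1}$. Since $\Lambda^+[1/\varpi]=\mathrm{Lie}\,V\otimes_FE$, the factorizations give the usual formulas
\begin{equation}\label{eq:hecke}
[K(k)aK(k)]^n=[K(k)a^nK(k)],\qquad |J(k)a^nJ(k)/J(k)|=Q^{2n}.
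\end{equation}
Let $\rho$ be an admissible representation of $G_v$, with unnormalized Jacquet module $\rho_V$. By Jacquet's lemma \cite[Theorem 3.3.3]{Cas95},
\begin{equation}\label{eq:jacquet}
\rho^{K(k)}\to(\rho_V)^{K(k)^0}\ \text{ is onto and carries $[K(k)aK(k)]$ to $Qa$.}
\end{equation}

An irreducible unitary representation is \emph{tempered} if it is weakly contained in the regular representation. Equivalently, its smooth matrix coefficients are $L^p$ modulo the center for all $p>2$ \cite{CHH88}. Casselman's criterion \cite[Proposition III.2.2]{Wal03} says that this holds if, for every $\lambda$, the eigenvalues of $a$ on $\rho_V$ have absolute value at most $Q^{-1/2}$. By \eqref{eq:jacquet} it takes the following form.

\begin{prop}[Casselman]\label{prop:casselman}
An irreducible unitary representation $\rho$ of $G_v$ is tempered if, for every $\lambda$ and all large $k$, the eigenvalues of $[K(k)aK(k)]$ on $\rho^{K(k)}$ have absolute value at most $Q^{1/2}$.
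\end{prop}

We also need a normal form for elements of these double cosets.

\begin{lem}\label{lem:contract}
Let $n,k\geq1$. Take either $U=K$ and $\tau=a^n$, or $U=J$ and $\tau\in\theta a^nJ(1)^0\subseteq\tG_v\rtimes\langle\theta\rangle$. Then every element of $U(k)\tau U(k)$ is $U(k)$-conjugate to an element of $\tau U(k)^0$.
\end{lem}

\begin{proof}
Let $i\geq k$. Every $\tau'\in\tau U(k)^0$ satisfies $\tau'U(i)^+\tau'^{-1}\subseteq U(i+1)$ and $\tau'^{-1}U(i)^-\tau'\subseteq U(i+1)$. An element of $U(i)\tau'U(i)$ is $U(i)$-conjugate to some $\tau'u^0u^+u^-$ with $u^\bullet\in U(i)^\bullet$. Writing $\tau''=\tau'u^0$, it is thus $U(i)$-conjugate to
\[
u^-\tau''u^+\in\tau''U(i+1)u^+=\tau''u^+U(i+1)\subseteq U(i+1)\tau''U(i+1).
\]
Repeat this for $i=k,k+1,\dots$ and pass to the limit.
\end{proof}

\subsection{Cohomology of Division Algebras}\label{ssec:cohomology}
Suppose that $D$ is a division algebra and $G_\infty$ is compact. Then $G_\infty=U(N)^d$ is a maximal compact subgroup of $\tG_\infty=\GL_N(\CC)^d$. For compact open $U\subseteq\tG^\infty$, the space
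\[
Y_U=\tG(F)\bs\tG(\A)/\R_{>0}G_\infty U
\]
is compact. Both $\tG^\infty$ and $\theta$ act on $\mc H^i=\varinjlim_UH^i(Y_U,\CC)$, and $(\mc H^i)^U=H^i(Y_U,\CC)$. By Matsushima's formula \cite[Chapter VII]{BW00}, $\mc H^i$ is a direct sum of finite parts $\Pi^\infty$ of unitary automorphic representations $\Pi$ of $\tG$ with $\Pi_\infty$ cohomological.

The next theorem collects our three deep inputs. In it, $w$ denotes a place of $E$.

\begin{thm}\label{thm:inputs}
Let $\Pi$ be a unitary automorphic representation of $\tG$.
\begin{enumerate}
\item \textup{(Jacquet--Langlands; \cite[Theorem 5.1, Proposition 3.7]{Bad08}.)} There is a discrete automorphic representation $\Pi'$ of $\GL_N(\A_E)$ with $\Pi'_w\cong\Pi_w$ wherever $D$ splits. At the other places, their characters agree up to sign on corresponding regular elements. In particular, $\Pi_w$ is tempered if $\Pi'_w$ is. If $D_w$ is a division algebra and $\Pi_w$ is one-dimensional, then $\Pi'_w$ is one-dimensional or a twist of the Steinberg representation.
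\item \textup{(M\oe glin--Waldspurger \cite{MW89}.)} For some factorization $N=mk$, $\Pi'$ is the Speh representation built from $k$ copies of a cuspidal representation of $\GL_m(\A_E)$. It is cuspidal if $k=1$, one-dimensional if $m=1$, and nowhere tempered if $k>1$.
\item \textup{(\cite[Theorem 1.2]{Car12}, completing work of Clozel, Harris--Taylor and Shin.)} A cohomological, conjugate self-dual, cuspidal representation of $\GL_N(\A_E)$ is tempered at all finite places.
\end{enumerate}
\end{thm}

We will also use a standard consequence of strong approximation. If an automorphic representation of $G$, $\tG$ or $\GL_N$ is one-dimensional on one local factor isomorphic to $\GL_N$, then it is one-dimensional.

\begin{cor}\label{cor:dichotomy}
Let $\Pi^\infty$ occur in $\mc H^i$ and satisfy $\Pi^\infty\circ\theta\cong\Pi^\infty$. Suppose that $N$ is prime, or that $\Pi_w$ is one-dimensional at a place where $D_w$ is a division algebra. Then $\Pi$ is one-dimensional or tempered at all finite places.
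\end{cor}

\begin{proof}
If $N$ is prime, then $k=1$ or $m=1$. In the other case, either $\Pi'_w$ is a twist of Steinberg, so that $k=1$, or $\Pi'_w$ is one-dimensional. So $\Pi'$ is always cuspidal or one-dimensional. If it is one-dimensional, so is $\Pi$. Suppose that it is cuspidal. Wherever $D$ splits, $\theta$ is $g\mapsto{}^t\bar g^{-1}$ up to an inner automorphism. Strong multiplicity one therefore shows that $\Pi'$ is conjugate self-dual, and parts (3) and (1) apply.
\end{proof}

\section{Comparison of Traces}\label{sec:comparison}

In this section we show that a Hecke trace on $\mc A$ is, up to a constant, a twisted Hecke trace on $\mc H^\bullet$.

\subsection{Sesquilinear and Hermitian Forms}

\begin{lem}\label{lem:forms}
Let $R$ be $F$ or $F_v$, and let $\gamma\in\tG(R)$. Let $r$ be a polynomial over $E\otimes_FR$ such that $r(\gamma)$ is invertible and equals $\gamma\bar r(\gamma)$. Then $h\mapsto\delta=h\,r(\gamma)$ is a bijection
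\[
\{h\in\tG(R):h=h^*=\gamma^*h\gamma\}\longrightarrow\{\delta\in\tG(R):\mc N\delta=\gamma\}.
\]
If $h=j^*j$, then $c=j\gamma j^{-1}$ lies in $G(R)$ and $\delta=j^*r(c)j$.
\end{lem}

\begin{proof}
The equation $\mc N\delta=\gamma$ says that $\delta^*\gamma=\delta$. It implies $\gamma^*\delta\gamma=\delta$, which is equivalent to $\gamma^*h\gamma=h$. Assuming the latter, we also have $\gamma^*h^*=h^*\gamma^{-1}$, and so
\[
\delta^*\gamma=r(\gamma)^*h^*\gamma=h^*\bar r(\gamma)\gamma=h^*r(\gamma).
\]
This equals $\delta$ exactly when $h^*=h$. The last assertion follows by substitution.
\end{proof}

We will need Landherr's Hasse principle \cite[Chapter 10, \S6]{Sch85}: an element of $D^\times$ that has the form $j^*j$ in every $D_v^\times$ has this form in $D^\times$.

\subsection{Local Lifts}

\begin{dfn}
Let $v$ be finite, $J_v\subseteq\tG_v$ a $\theta$-stable compact open subgroup, $K_v=J_v\cap G_v$, and $C_v\subseteq G_v$ a double coset of $K_v$. A \emph{section} is a map $r:C_v\to\tG_v$ such that $\mc Nr(c)=c$ and $r(c)$ is a polynomial in $c$, with coefficients in $E_v$ depending only on the characteristic polynomial of $c$. We then call
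\[
\Delta_v=\{j^*r(c)j:j\in J_v,\ c\in C_v\}
\]
a \emph{lift} of $C_v$ at level $J_v$.
\end{dfn}

If $v$ splits in $E$, we identify $\tG_v$ with $G_v\times G_v$, so that $\theta$ exchanges the factors and $G_v$ is the diagonal.

\begin{prop}\label{prop:lifts}
The following lifts exist.
\begin{enumerate}
\item If $v$ splits, then $C_v\times K_v$ is a lift of $C_v$ at level $K_v\times K_v$, for any $K_v$ and $C_v$.
\item For almost all inert $v$, the group $J_v=\mc O_{D,v}^\times$ is a lift of $K_v$ at level $J_v$.
\item Let $v$ and $\lambda$ be arbitrary as in \S\ref{ssec:hecke}, and let $k$ be large. There is $l\geq k$ such that, for every $n\geq1$, the double coset $K(k)a^{2n}K(k)$ has a lift $\Delta(n)$ at level $J(k)$ which is bi-invariant under $J(l)$ and contained in $J(1)a^nJ(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\underline{Statement (1).} Take $r(c)=(c,1)$. This equals $ec+\bar e$ for an idempotent $e\in E_v$. For $j=(k_1,k_2)$ we get $j^*r(c)j=(k_2^{-1}ck_1,k_1^{-1}k_2)$, and these elements fill out $C_v\times K_v$.

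\smallskip
\noindent\underline{Statement (2).} For almost all inert $v$, the order $\mc O_{D,v}$ is $\Mat_N(\mc O_{E_v})$ with $*$ the conjugate transpose, and the residue field of $F_v$ has $q\geq N$ elements. For $z\in\mc O_{E_v}^\times$, the residue of $-\bar z/z$ takes $q+1$ values. So for each monic $P\in\mc O_{E_v}[t]$ of degree $N$ we can choose $z$ such that this residue is not a root of the reduction of $P$. Put $r=\bar z+zt$. Then $r=t\bar r$, and $r(\gamma)\in J_v$ for all $\gamma\in J_v$ with characteristic polynomial $P$. This defines a section on $K_v$ whose lift lies in $J_v$.

Conversely, let $\delta\in J_v$ and $\gamma=\mc N\delta$. The matrix $h=\delta\,r(\gamma)^{-1}\in J_v$ is Hermitian by Lemma~\ref{lem:forms}. A unimodular Hermitian lattice over an unramified extension has an orthonormal basis \cite[Theorem 7.1]{Jac62}, so $h=j^*j$ with $j\in J_v$. The same lemma puts $\delta$ in the lift.

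\smallskip
\noindent\underline{Statement (3).} Take $k>v(2)$. By Lemma~\ref{lem:contract}, each element of the double coset is $K(k)$-conjugate to $c=a^{2n}x$ for some $x\in K(k)^0$. Let $P_i$ be the factor of its characteristic polynomial whose roots have valuation $2ni$; if $v$ splits, do this in each factor of $E_v$. The corresponding spectral projector of $c$ is $e_i$. Choose $r\equiv(\varpi^{ni}+\varpi^{-ni}t)/2$ modulo $P_i$ for all $i$. Then $r(c)=a^n(1+x)/2$, and $\mc Nr(c)=c$. So $r$ is a section, and its lift is
\[
\Delta(n)=\{j^*a^n\omega j:j\in J(k),\ \omega\in\Omega\},
\]
where
\[
\Omega=\{j^*\tfrac{1+x}{2}j:j\in J(k)^0,\ x\in K(k)^0\}\subseteq J(1)^0 .
\]
In particular, $\Delta(n)\subseteq J(1)a^nJ(1)$.

The compact set $\Omega$ does not depend on $n$, and we claim that it is open in $J(1)^0$. By Lemma~\ref{lem:forms}, an element $\delta\in J(1)^0$ lies in $\Omega$ exactly when $\gamma=\mc N\delta$ lies in $J(k)^0$ and the Hermitian element $2\delta(1+\gamma)^{-1}$ equals $j^*j$ for some $j\in J(k)^0$. These conditions are open, because $j\mapsto j^*j$ is a submersion to the Hermitian elements of $\Lambda^0$. Hence $\Omega J(l)^0=\Omega$ for some $l\geq k$.

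Finally, $j^{-1}(\theta\delta)j=\theta\,j^*\delta j$ in $\tG_v\rtimes\langle\theta\rangle$. So Lemma~\ref{lem:contract}, with $\tau=\theta a^n\omega$, gives $J(l)a^n\omega J(l)\subseteq\Delta(n)$ for all $\omega\in\Omega$. Since $J(l)$ is normal in $J(k)$, the set $\Delta(n)$ is bi-invariant under $J(l)$.
\end{proof}

\subsection{Fixed Points}

\begin{assm}\label{a:data}
The algebra $D$ is a division algebra and $G_\infty$ is compact. For each finite $v$ we are given $J_v,K_v,C_v$ and a compact open lift $\Delta_v$, such that:
\begin{enumerate}
\item $J_v=\Delta_v=\mc O_{D,v}^\times$ and $C_v=K_v$ for almost all $v$;
\item some $J_v$ is torsion-free;
\item for some $v$, all elements of $C_v$ have separable characteristic polynomial.
\end{enumerate}
\end{assm}

Put $J=G_\infty\times\prod_vJ_v$, and define $K,C,\Delta$ likewise, each with Archimedean factor $G_\infty$. We write $[C]$ and $[\Delta]$ for the operators of the finite parts, with all $K_v$ and $J_v$ of volume $1$.

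\begin{thm}\label{thm:comparison}
Under Assumption~\ref{a:data},
\[
\sum_i(-1)^i\tr(\theta\circ[\Delta]\mid\mc H^i)=2^{Nd-1}\tr([C]\mid\mc A).
\]
\end{thm}

We prove this by comparing the sets
\begin{align*}
\Fix&=G(F)\bs\{(\gamma,g)\in G(F)\times G(\A):g^{-1}\gamma g\in C\}/K,\\
\Fix_\theta&=\tG(F)\bs\{(\delta,g)\in\tG(F)\times\tG(\A):g^*\delta g\in\Delta\}/J.
\end{align*}
A rational element $x$ acts by $(\delta,g)\mapsto(\theta(x)\delta x^{-1},xg)$, and $K$ and $J$ act on $g$ from the right. In the second set we write $\gamma=\mc N\delta$. In both sets $\gamma$ is adelically conjugate to an element of $C$, so its characteristic polynomial is separable. Theorem~\ref{thm:comparison} is the combination of the next two statements.

\begin{lem}
We have $\tr([C]\mid\mc A)=|\Fix|$ and $\sum_i(-1)^i\tr(\theta\circ[\Delta]\mid\mc H^i)=|\Fix_\theta|$.
\end{lem}

\begin{proof}
By the product formula, $\tG(F)\cap g\R_{>0}Jg^{-1}$ lies in the compact group $gJg^{-1}$. It is therefore finite, and so it is trivial by Assumption~\ref{a:data}(2). Thus $\tG(F)$ acts freely on $\tG(\A)/\R_{>0}J$, and $G(F)$ acts freely on $G(\A)/K$. The first formula now follows by summing the diagonal entries of $[C]$ on the finite set $G(F)\bs G(\A)/K$.

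For the second, choose a $\theta$-stable open subgroup $U\subseteq J^\infty$ under which $\Delta^\infty$ is bi-invariant. Then $Y_U$ is a compact manifold. The operator $[J^\infty:U]\,\theta\circ[\Delta]$ is induced by the correspondence
\[
g\longmapsto\{\theta(g)x:x\in\Delta^\infty/U\}
\]
on $Y_U$. The branch $x$ fixes $g$ when $\theta(g)x\in\delta g\R_{>0}G_\infty U$ for some $\delta\in\tG(F)$, which is then unique. This says that $g^*\delta g\in x\R_{>0}G_\infty U$, and a unique rescaling of $g$ removes the factor $\R_{>0}$. So there are $[J^\infty:U]\,|\Fix_\theta|$ fixed points.

At a fixed point put $u=g_\infty^*\delta g_\infty\in G_\infty$. Use the coordinates $g_\infty e^X$, with $X\in D_\infty$ Hermitian of total trace zero. Since $\delta^{-1}\theta(g_\infty e^X)=g_\infty u^{-1}e^{-X}$, the branch is the orthogonal map $A:X\mapsto-u^{-1}Xu$. Now $u^2=g_\infty^{-1}\gamma g_\infty$ has separable characteristic polynomial, so $u$ is a polynomial in $u^2$. If $AX=X$, then $X$ commutes with $u^2$, hence with $u$, and so $X=0$. An orthogonal map without the eigenvalue $1$ has $\det(1-A)>0$. The Lefschetz formula expresses the alternating trace as the sum of the signs of these determinants, so each fixed point contributes $1$.
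\end{proof}

\begin{prop}
We have $|\Fix_\theta|=2^{Nd-1}|\Fix|$.
\end{prop}

\begin{proof}
Fix a polynomial $P\in E[t]$ that occurs on either side as the characteristic polynomial of $\gamma$. We count only the classes belonging to $P$.

\smallskip
\noindent\underline{Step 1: The id\`eles $r$.} Since $P$ is separable and $D$ is a division algebra, $L=E[t]/(P)$ is a field. Since $P$ is the characteristic polynomial of an element of $G_\infty$, every complex embedding of $L$ sends $t$ to the unit circle. So $L$ is a CM field with $\bar t=t^{-1}$. Let $L^+$ be its maximal totally real subfield and $\eta$ the quadratic id\`ele class character of $L/L^+$. As $L=EL^+$, class field theory gives
\[
\eta=\eta_{E/F}\circ\Nm_{L^+/F},\qquad\ker\eta=(L^+)^\times\{y\bar y:y\in\A_L^\times\}.
\]
By Hilbert's Theorem 90, there is $r_0\in L^\times$ with $r_0=t\bar r_0$.

At each finite $v$, the section gives $r_v\in L_v^\times$ with $r_v=t\bar r_v$. Almost all $r_v$ are units, by Assumption~\ref{a:data}(1). Complete them to an id\`ele $r$ by letting $r_\infty$ be any of the $2^{Nd}$ square roots of $t$ in $L_\infty=\CC^{Nd}$. Then $r=t\bar r$, so $r/r_0$ is an id\`ele of $L^+$. Changing one sign in $r_\infty$ changes the sign of $\eta(r/r_0)$. Hence exactly $2^{Nd-1}$ of these id\`eles have $\eta(r/r_0)=1$.

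\smallskip
\noindent\underline{Step 2: Sorting by $r$.} For each class in $\Fix_\theta$ there is exactly one $r$ such that some representative satisfies
\begin{equation}\label{eq:type}
c:=g^{-1}\gamma g\in C,\qquad g^*\delta g=r(c).
\end{equation}
At finite places this is the definition of a lift. At infinity it says that $u=g_\infty^*\delta g_\infty$ is a polynomial in $u^2$. If $(\delta,gj)$ also satisfies \eqref{eq:type}, with $j\in J$, then $j^*r(c)j=j^{-1}r(c)j$, so $j\in K$. The classes of type $r$ are therefore the $\tG(F)\times K$-orbits of solutions of \eqref{eq:type}.

By Lemma~\ref{lem:forms}, we may replace $\delta$ by the rational pair $(h,\gamma)$, where $h=\delta\,r_0(\gamma)^{-1}$ is Hermitian. Then \eqref{eq:type} becomes
\begin{equation}\label{eq:herm}
c=g^{-1}\gamma g\in C,\qquad g^*hg=(r/r_0)(c).
\end{equation}
Conversely, these equations imply $h=h^*=\gamma^*h\gamma$, so every solution comes from a $\delta$.

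\smallskip
\noindent\underline{Step 3: Counting.} Taking reduced norms in \eqref{eq:herm} gives
\[
\Nm_{L^+/F}(r/r_0)=\Nrd(h)\Nm_{E/F}(\Nrd g),\qquad \Nrd(h)\in F^\times .
\]
So there are no solutions unless $\eta(r/r_0)=1$.

Suppose that $\eta(r/r_0)=1$. After multiplying $r_0$ by an element of $(L^+)^\times$, we have $r/r_0=y\bar y$ with $y\in\A_L^\times$. The substitution $g_1=y(\gamma)^{-1}g=g\,y(c)^{-1}$ is invertible and commutes with $\tG(F)\times K$. Since $y(c)^*=\bar y(c)$, it turns \eqref{eq:herm} into
\[
g_1^{-1}\gamma g_1\in C,\qquad g_1^*hg_1=1 .
\]
By Landherr's theorem, every $\tG(F)$-orbit of such triples $(h,\gamma,g_1)$ contains one with $h=1$. The stabilizer of $h=1$ is $G(F)$, and the triples with $h=1$ are the pairs defining $\Fix$. So the classes of type $r$ are in bijection with the classes of $\Fix$ belonging to $P$.
\end{proof}

\section{The Ramanujan Property}

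We now prove Theorem~\ref{thm:main}. We may assume that $N\geq2$ and that $v_0$ is not anisotropic, since otherwise every irreducible unitary representation of $G_{v_0}$ is tempered.

\subsection{Relation to Automorphic Spectrum}
The set $\Gamma\bs G_{v_0}$ is an open and closed $G_{v_0}$-orbit in $G(F)\bs G^\infty/K^{\infty,v_0}$. Extending functions by zero, we see that each irreducible subrepresentation of $\mc C^\infty(\Gamma\bs G_{v_0})$ is $\pi_{v_0}$ for some irreducible $\pi\subseteq\mc A$ with a $K^{\infty,v_0}$-fixed vector. We must show that $\pi_{v_0}$ is tempered or one-dimensional.

Let $v_a$ be an anisotropic place, chosen as in hypothesis (2) if that is the one assumed. We may suppose that $v_a$ splits in $E$. Indeed, if it does not, then $G_{v_a}$ is the group of an anisotropic Hermitian form over a $p$-adic field, which forces $N=2$. Then $G^\der$ is the norm-one group of a definite quaternion algebra $B/F$ ramified at $v_a$. Choose a CM extension $E'/F$ split at $v_a$, and let $G'$ be the unitary group of $B\otimes_FE'$ for the product of the two conjugations. It is super-definite, it satisfies hypothesis (1), and it has the same derived group as $G$.

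It remains to see that the assertion ``$\pi_{v_0}$ is tempered or one-dimensional for all $\pi$'' depends only on the derived group. Restriction of functions $\mc A_G\to\mc A_{G^\der}$ is surjective, being restriction to a closed subset of a profinite set. It is nonzero on each $\pi$, by translation. Moreover, $\pi_{v_0}$ is tempered (resp.\ one-dimensional) if and only if one, and hence every, constituent of its restriction to $G^\der_{v_0}=\mathrm{SL}_2(F_{v_0})$ is. So the assertions for $G$, $G^\der$ and $G'$ are equivalent.

From now on $v_a$ splits. Then $D_w$ is a division algebra for $w\mid v_a$, and so is $D$.

\subsection{Bounding the Eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be as above and not one-dimensional. Fix a cocharacter $\lambda$ at $v_0$ and a large $k$, and use the notation of \S\ref{ssec:hecke}. By Proposition~\ref{prop:casselman}, it suffices to bound the eigenvalues of $T=[K(k)aK(k)]$ on $\pi_{v_0}^{K(k)}$ by $Q^{1/2}$.

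\smallskip
\noindent\underline{Step 1: An auxiliary operator.} Choose a split place $v_1\neq v_0,v_a$ such that $G_{v_1}=\GL_N(F_{v_1})$ and $\pi_{v_1}$ is unramified. With $\varpi_1$ a uniformizer, put
\[
K_{v_1}=1+\varpi_1\Mat_N(\mc O_{F_{v_1}}),\qquad b=\mathrm{diag}(\varpi_1^{N-1},\dots,\varpi_1,1),\qquad S=[K_{v_1}bK_{v_1}].
\]
This is again an instance of \S\ref{ssec:hecke}. By Lemma~\ref{lem:contract}, for $m\geq1$ each element of $K_{v_1}b^mK_{v_1}$ has eigenvalues of distinct valuations. Since $\pi_{v_1}$ embeds in an unramified principal series, \eqref{eq:jacquet} shows that $S$ has a unit eigenvector $\xi\in\pi_{v_1}^{K_{v_1}}$ with eigenvalue $\alpha\neq0$.

Let $\deg S=|K_{v_1}bK_{v_1}/K_{v_1}|$. We claim that $|\alpha|\neq\deg S$. We have $\alpha=\deg S\cdot\langle b\xi,\xi\rangle$, so otherwise $\xi$ would be an eigenvector of $b$. It would then be fixed by all $b^iK_{v_1}b^{-i}$ with $i\in\Z$, hence by both triangular unipotent groups, hence by $\mathrm{SL}_N(F_{v_1})$. This would make $\pi_{v_1}$, and so $\pi$, one-dimensional.

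\smallskip
\noindent\underline{Step 2: The trace identity.} For $m,n\geq1$, Proposition~\ref{prop:lifts} supplies the following data.
\begin{itemize}
\item At $v_0$, take $J_{v_0}=J(k)$, $C_{v_0}=K(k)a^{2n}K(k)$ and $\Delta_{v_0}=\Delta(n)$. The group $J(k)$ is torsion-free because $k$ is large.
\item At $v_1$, take $C_{v_1}=K_{v_1}b^mK_{v_1}$ and the lift from part (1).
\item At every other place, take $C_v=K_v$ with $\pi_v^{K_v}\neq0$. Use part (1) at split places, part (2) at almost all inert places, and part (3) with trivial $\lambda$ at the rest. We take $J_v=\mc O_{D,v}^\times$ almost everywhere. Under hypothesis (2), we use the given group $K_{v_a}$.
\end{itemize}
These data satisfy Assumption~\ref{a:data}. All the sets $\Delta^\infty$ are bi-invariant under one $\theta$-stable group $U=\prod U_v$, independent of $m$ and $n$, with $U_v=K_v\times K_v$ for $v=v_1,v_a$. Put $\widetilde S=[K_{v_1}bK_{v_1}\times K_{v_1}]$ and $\widetilde T_n=[\Delta^{\infty,v_1}]$. Theorem~\ref{thm:comparison}, \eqref{eq:hecke} and linearity give
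\begin{equation}\label{eq:identity}
2^{Nd-1}\tr\bigl(f(S)T^{2n}\mid\mc A^{K}\bigr)=\sum_i(-1)^i\tr\bigl(\theta\circ f(\widetilde S)\widetilde T_n\mid(\mc H^i)^U\bigr)
\end{equation}
for every polynomial $f$ with $f(0)=0$. The spaces here are finite-dimensional and do not depend on $n$.

On each one-dimensional $\Pi$ contributing to $(\mc H^i)^U$, the operator $\widetilde S$ is a scalar of absolute value $\deg S$. By Step 1 we can choose $f$ with $f(\alpha)=1$ that vanishes at these scalars, at $0$, and at the other eigenvalues of $S$ on $\mc A^K$. The left side of \eqref{eq:identity} is then $2^{Nd-1}\sum_j\mu_j^{2n}$, where the $\mu_j$ are the eigenvalues of $T$ on the generalized $\alpha$-eigenspace of $S$. They include all eigenvalues of $T$ on $\pi_{v_0}^{K(k)}$.

\smallskip
\noindent\underline{Step 3: Growth in $n$.} The Hecke operators preserve the isotypic components of $\mc H^i$, and $\theta$ permutes them. So only those $\Pi$ with $\Pi^\infty\circ\theta\cong\Pi^\infty$ contribute to the right side of \eqref{eq:identity}. Under hypothesis (2), $\Pi_{v_a}$ is one-dimensional, because it has a vector fixed by $K_{v_a}\times K_{v_a}$. Corollary~\ref{cor:dichotomy} thus applies under either hypothesis. Since $f(\widetilde S)$ kills the one-dimensional $\Pi$, every $\Pi$ that contributes is tempered at $v_0$.

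It follows that the right side of \eqref{eq:identity} is a fixed finite linear combination of integrals $\int_{\Delta(n)}\varphi$, where $\varphi$ is a smooth matrix coefficient of an irreducible tempered representation of $\tG_{v_0}$. Let $p>2$. The set $\Delta(n)\subseteq J(1)a^nJ(1)$ lies in one coset of the group of elements with unit reduced norm, and this open subgroup meets the center in a compact group. As $\varphi$ is $L^p$ modulo the center, its $L^p$-norm on $\Delta(n)$ is bounded independently of $n$. H\"older's inequality and \eqref{eq:hecke} give
\[
\Bigl|\sum_j\mu_j^{2n}\Bigr|\ll_p\mathrm{vol}(\Delta(n))^{1-1/p}\ll Q^{2n(1-1/p)} .
\]
Letting $p\to2$, we see that the series
\[
\sum_{n\geq1}\sum_j\mu_j^{2n}z^n=\sum_j\frac{\mu_j^2z}{1-\mu_j^2z}
\]
converges for $|z|<Q^{-1}$. It has a pole at $\mu_j^{-2}$ for each nonzero $\mu_j$. Hence $|\mu_j|\leq Q^{1/2}$ for all $j$.
\end{proof}

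\section{Explicit Construction of Complexes}\label{sec:explicit}

\subsection{The Lattices}
Fix a prime $p\neq2,7$. Let $\mc B_p$ be the building of $\GL_5(\Q_p)$ if $p$ splits in $E=\Q(\sqrt{-7})$, and of the unramified group $U_5(\Q_p)$ otherwise.

We use a variant of the cyclic algebra of \cite[\S5]{DMZ26}. Put $\rho=(1+\sqrt{-7})/2$, so that $\rho\bar\rho=2$. Let $M$ be the quintic subfield of $\Q(\zeta_{11})$, or of $\Q(\zeta_{25})$ if $p=11$, and let $\sigma$ generate $\mathrm{Gal}(EM/E)$. Define
\[
D=\bigoplus_{i=0}^4u^iEM,\qquad u^5=\rho/\bar\rho,\qquad u\ell u^{-1}=\sigma(\ell),\qquad u^*=u^{-1},\qquad\ell^*=\bar\ell .
\]
The lattice $\mc O_D=\mc O_{EM}\oplus\bigoplus_{i=1}^4\bar\rho u^i\mc O_{EM}$ is a $*$-stable order. Since $2$ is inert in $M$, the completion of $D$ at $\rho$ is a division algebra. For $x=\sum u^i\ell_i$ we have $\Trd(x^*x)=\sum\mathrm{Tr}_{M/\Q}(\ell_i\bar\ell_i)$, which is positive definite. So $G$ is super-definite. Since $p$ is odd and unramified in $EM$, we have $\mc O_{D,p}\cong\Mat_5(\mc O_{E_p})$, and the building of $G_p$ is $\mc B_p$.

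For $m$ prime to $p$, put $\Gamma(m)=G(\Q)\cap(1+m\mc O_D[1/p])$. Let $m_0$ be a power of $2$ greater than $25p^4$.

\begin{lem}\label{lem:displacement}
If $\gamma\in\Gamma(m_0)$ moves some vertex of $\mc B_p$ by at most $2$, then $\gamma$ is a scalar.
\end{lem}

\begin{proof}
Adjacent vertices are represented by lattices with $p\mc L\subseteq\mc L'\subseteq p^{-1}\mc L$. So there is a scalar $z$ such that $p^2z\gamma$ and $p^2(z\gamma)^{-1}$ both map a lattice into itself. Hence $s=\Trd(\gamma)\Trd(\gamma^{-1})=|\Trd\gamma|^2$ lies in $p^{-4}\Z$. The integer $p^4(25-s)$ is divisible by $m_0$ and lies in $[0,25p^4]$, so $s=25$. A unitary $5\times5$ matrix whose trace has absolute value $5$ is a scalar.
\end{proof}

\subsection{Algorithm}

\begin{cor}[{\cite[Theorem 1.2.1]{DMZ26}}]
For $n$ prime to $14p$, the quotient $\mc X_n=\Gamma(m_0n)\bs\mc B_p$ is a Ramanujan complex with universal cover $\mc B_p$. Its size grows polynomially in $n$, and the algorithm below constructs it in time polynomial in $n$.
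\end{cor}

\begin{proof}
By Lemma~\ref{lem:displacement}, $\mc X_n$ is a simplicial complex covered by the contractible complex $\mc B_p$. It is Ramanujan by Theorem~\ref{thm:main}(1). Write $\Gamma=\Gamma(m_0)$ and $Z=\Gamma\cap E$. The group $Z$ is trivial if $p$ is inert. If $p=\rho_p\bar\rho_p$, it is generated by the first element $\pm(\rho_p/\bar\rho_p)^i$, $i\geq1$, that is $1$ modulo $m_0$. In both cases it is cocompact in the center of $G_p$.

\smallskip
\noindent\underline{Precomputation.} Given vertices $x,y$, a finite search decides whether $\gamma x=y$ for some $\gamma\in\Gamma$. Indeed, after multiplying $\gamma$ by an element of $Z$, lattices for $x$ and $y$ give an explicit $e$ with $\gamma\in p^{-e}\mc O_D$. The equation $\Trd(\gamma^*\gamma)=5$ then leaves finitely many candidates. Now explore $\mc B_p$ breadth first, keeping only vertices that are inequivalent to those already kept. This stops because $\mc X_1$ is finite. It yields orbit representatives $x_1,\dots,x_h$ and, for each neighbor $y$ of one of them, an expression $y=\gamma_yx_{j(y)}$ with $\gamma_y\in\Gamma$. Since $\mc B_p$ is connected, $Z$ and the $\gamma_y$ generate $\Gamma$. None of this depends on $n$.

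\smallskip
\noindent\underline{Construction.} List the subgroup of $(\mc O_D/n)^\times$ generated by these elements, and let $\Gamma_n$ be its quotient by the image of $Z$. Then $\Gamma_n=\Gamma/Z\Gamma(m_0n)$. Since $\Gamma/Z$ acts freely, the vertices of $\mc X_n$ are the pairs $(g,i)\in\Gamma_n\times\{1,\dots,h\}$. Its simplices are the sets
\[
\{(g,i)\}\cup\{(g\gamma_y,j(y)):y\in\Sigma\},
\]
where $\Sigma$ runs over the simplices of the link of $x_i$, including the empty one.

As $|\mc O_D/n|=n^{50}$, the running time and the size are bounded by polynomials in $n$. Conversely, strong approximation shows that the image of $\Gamma$ modulo $n$ contains the image of $\prod_{q\mid n}(G^\der_q\cap\mc O_{D,q})$, which has order $\gg n^{24}$. The image of $Z$ has at most $n^2$ elements, so $\mc X_n$ has $\gg n^{22}$ vertices.
\end{proof}

\begin{thebibliography}{KMSW14}

\bibitem[Bad08]{Bad08} A.~I. Badulescu, \emph{Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations}, with an appendix by N.~Grbac, Invent. Math. \textbf{172} (2008), 383--438.

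\bibitem[BC11]{BC11} C.~Ballantine and D.~Ciubotaru, \emph{Ramanujan bigraphs associated with $SU(3)$ over a $p$-adic field}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1939--1953.

\bibitem[BW00]{BW00} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Car12]{Car12} A.~Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. \textbf{161} (2012), 2311--2413.

\bibitem[Cas77]{Cas77} W.~Casselman, \emph{Characters and Jacquet modules}, Math. Ann. \textbf{230} (1977), 101--105.

\bibitem[Cas95]{Cas95} W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[CHH88]{CHH88} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

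\bibitem[CL99]{CL99} L.~Clozel and J.-P. Labesse, \emph{Changement de base pour les repr\'esentations cohomologiques de certains groupes unitaires}, Ast\'erisque \textbf{257} (1999), 119--133.

\bibitem[Clo91]{Clo91} L.~Clozel, \emph{Repr\'esentations galoisiennes associ\'ees aux repr\'esentations automorphes autoduales de $\GL(n)$}, Publ. Math. IH\'ES \textbf{73} (1991), 97--145.

\bibitem[Clo93]{Clo93} L.~Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. \textbf{72} (1993), 757--795.

\bibitem[DMZ26]{DMZ26} R.~Dalal, A.~M\'inguez and J.~Zou, \emph{Ramanujan complexes from unitary groups over number fields}, arXiv:2603.06156.

\bibitem[HD26]{HD26} C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[Jac62]{Jac62} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. \textbf{84} (1962), 441--465.

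\bibitem[KMSW14]{KMSW14} T.~Kaletha, A.~M\'inguez, S.~W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[Kot86]{Kot86} R.~Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. \textbf{60} (1986), 237--250.

\bibitem[Kot92]{Kot92} R.~Kottwitz, \emph{On the $\lambda$-adic representations associated to some simple Shimura varieties}, Invent. Math. \textbf{108} (1992), 653--665.

\bibitem[Lab90]{Lab90} J.-P. Labesse, \emph{Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. \textbf{61} (1990), 519--530.

\bibitem[Lab11]{Lab11} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in: On the stabilization of the trace formula, International Press, 2011.

\bibitem[LPS88]{LPS88} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

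\bibitem[LSV05]{LSV05} A.~Lubotzky, B.~Samuels and U.~Vishne, \emph{Ramanujan complexes of type $\tilde A_d$}, Israel J. Math. \textbf{149} (2005), 267--299.

\bibitem[Mok15]{Mok15} C.~P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1108.

\bibitem[MW89]{MW89} C.~M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.

\bibitem[Rie74]{Rie74} C.~Riehm, \emph{The equivalence of bilinear forms}, J. Algebra \textbf{31} (1974), 45--66.

\bibitem[Roh78]{Roh78} J.~Rohlfs, \emph{Arithmetisch definierte Gruppen mit Galoisoperation}, Invent. Math. \textbf{48} (1978), 185--205.

\bibitem[Sch85]{Sch85} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. \textbf{270}, Springer, 1985.

\bibitem[Wal03]{Wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

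\end{thebibliography}

\end{document}
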